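\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem*{condB}{Condition B}
\newtheorem*{condC}{Condition C$^+$}
\newtheorem*{condE}{Condition E}

\title{A short proof of ballisticity\\ for the generalized excited random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a uniformly elliptic process with bounded jumps on $\Z^d$, $d\ge2$,
whose drift in a direction $\ell$ is uniformly positive at first visits, and
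whose drift vanishes at all later visits. Menshikov, Popov, Ram\'{\i}rez and
Vachkovskaia [\textit{Ann. Probab.} \textbf{40} (2012) 2106--2130] proved that
every such process is ballistic. We give a short proof of their theorem under
the same hypotheses. A single Lyapunov function shows that the mean time needed
to visit $N$ distinct sites is $O(N^{2-\theta})$ for some $\theta>0$. A
deterministic counting argument then shows that first visits occur with positive
frequency. Regeneration times, local time estimates and hitting estimates are
not needed. The proof also gives a stretched exponential bound on the
probability of a slowdown.
\end{abstract}

\section{Introduction and results}
\label{sintro}

Fix $d\ge2$ and $p\in(1/2,1]$, and put one cookie on each site of $\Z^d$. A
particle starts at the origin. If it finds a cookie at its position, it eats the
cookie and makes the step $e_1$ with probability $p/d$, the step $-e_1$ with
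probability $(1-p)/d$, and each other unit step with probability $1/(2d)$. If
the cookie is gone, it makes a simple random walk step. This is the
\emph{excited random walk} of Benjamini and Wilson~\cite{BW03}, who showed that
it is transient, and that it has positive speed when $d\ge4$. Positive speed for
$d=3$ and $d=2$ is due to Kozma~\cite{K03,K05}. B\'erard and
Ram\'{\i}rez~\cite{BR07} found another proof, in which a lower bound on the
range is used to control regeneration times.

These works depend on a coupling with simple random walk. Menshikov, Popov,
Ram\'{\i}rez and Vachkovskaia~\cite{MPRV} extended the result to the following
class of processes, for which no such coupling is available. Let
$X=(X_n,n\ge0)$ be a process on $\Z^d$ with $X_0=0$, adapted to a filtration
$(\F_n,n\ge0)$, and write $\Delta_n=X_{n+1}-X_n$. We call the time $n$
\emph{fresh} if $X_n\notin\{X_0,\ldots,X_{n-1}\}$. Let $\|\cdot\|$ denote the
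Euclidean norm, and fix a unit vector $\ell\in\R^d$. Each of the next three
conditions is required to hold a.s.\ for all $n\ge0$.

\begin{condB}
For some constant $K>0$, we have $\|\Delta_n\|\le K$.
\end{condB}

\begin{condC}
For some constant $\lambda>0$, we have
$\IE(\Delta_n\mid\F_n)\cdot\ell\ge\lambda$ if $n$ is fresh, and
$\IE(\Delta_n\mid\F_n)=0$ if $n$ is not fresh.
\end{condC}

\begin{condE}
For some constants $h,r>0$, we have $\IP[\Delta_n\cdot\ell>r\mid\F_n]\ge h$ and,
for every unit vector $u$,
\begin{equation}
\label{ellipt}
\IP[\Delta_n\cdot u>r\mid\F_n]\ge h
\qquad\text{on }\{\IE(\Delta_n\mid\F_n)=0\}.
\end{equation}
\end{condE}

A process with these properties is a \emph{generalized excited random walk} in
direction $\ell$. It need not be Markovian or homogeneous. We prove the
following.

\begin{theo}
\label{tmain}
Let $X$ be a generalized excited random walk in direction $\ell$ on $\Z^d$,
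$d\ge2$. There are positive constants $v,C,\gamma$, depending only on
$d,K,h,r,\lambda$, such that
\begin{equation}
\label{slowdown}
\IP[X_n\cdot\ell<vn]\le Ce^{-n^\gamma}\qquad\text{for all }n\ge1.
\end{equation}
In particular,
\begin{equation}
\label{ballistic}
\liminf_{n\to\infty}\frac{X_n\cdot\ell}{n}\ge v\qquad\text{a.s.}
\end{equation}
\end{theo}

Statement~\eqref{ballistic} is the main theorem (Theorem~1.1) of~\cite{MPRV}.
The proof given there has two parts. The first shows that the range after $n$
steps exceeds $n^{1/2+\alpha}$, for some $\alpha>0$. It combines local time
bounds for strips and for sites, a hitting estimate for martingales, and a
division of the strips into traps and nontraps. The second part establishes a
displacement bound and a positive probability of never backtracking. It then
constructs regeneration times, which here are neither stopping times nor a
renewal sequence, and estimates their conditional tails. Menshikov and
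Popov~\cite{MP} later obtained the range bound for a class of submartingales
that are elliptic in all directions at all times, by studying exit probabilities
from rectangles. Their work does not replace the second part.

We keep from \cite{BR07,MPRV} the principle that a range much larger than
$n^{1/2}$ forces ballisticity, but we replace both parts of the proof.

For the range, we follow the sum of $f(X_n-y)$ over the visited sites $y$, where
$f(x)$ is a smoothed version of $\|x\|^b$ with $b<1$. Each return to a visited
site raises the mean of this sum by at least a constant, while each of the first
$N$ other steps lowers it by $O(N^{1-\theta})$ at most. The use of $\|x\|^b$
comes from Lemma~5.2 of~\cite{MPRV}, and we prove the variant that we need.
Summing a kernel over the visited set is a device used by Qin~\cite{Qin}, with
the planar potential kernel, for a balanced excited walk. The elementary
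Lemma~\ref{lpacking} below also has a counterpart there. Related potential
arguments appear in \cite{BP} for the once-reinforced walk and in \cite{BNPS}
for centrally excited walks.

For the passage to ballisticity, the difficulty is that the many sites seen in a
time interval may have lost their cookies long before. We observe that a closed
loop of the trajectory contains few fresh times, because the drift collected
along it must be cancelled by a martingale fluctuation. A short deterministic
induction then shows that, typically, the number of fresh times in an interval
is at least half the number of sites seen in it. This step
(Proposition~\ref{pcount}) takes the place of the regeneration structure, and we
have not met it in the literature. Kozma's proofs also use an induction over
time scales instead of regeneration, but they rely on the coupling mentioned
above.

The only estimate that we quote is Azuma's inequality (see
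\cite[Lemma~1]{W95}): if $(Z_k)$ is a submartingale for a filtration $(\G_k)$
and $|Z_{k+1}-Z_k|\le c$ for all $k$, then
\begin{equation}
\label{azuma}
\IP[Z_k-Z_0\le-a\mid\G_0]\le\exp\Bigl(-\frac{a^2}{2kc^2}\Bigr),
\qquad a>0,\ k\ge1.
\end{equation}
Throughout, constants depend only on $d,K,h,r,\lambda$.

The plan of the paper is as follows. In Section~\ref{sgood} we define good time
intervals, state that long intervals are likely to be good
(Proposition~\ref{pbad}), and give the counting argument. Theorem~\ref{tmain} is
deduced in Section~\ref{smain}. In Section~\ref{sbad} we state the range
estimate (Proposition~\ref{prange}) and derive Proposition~\ref{pbad} from it.
The range estimate is proved in Section~\ref{srange}.

\section{Good intervals}
\label{sgood}

For integers $0\le s\le t$, write $[s,t)=\{s,\ldots,t-1\}$ and put
\[
\RR(s,t)=\{X_j: j\in[s,t)\},\qquad
F(s,t)=|\{j\in[s,t): j\text{ is fresh}\}|,
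\]
where $|\cdot|$ denotes cardinality. Freshness always refers to the whole past,
so $F(s,t)$ can be smaller than $|\RR(s,t)|$. By Condition~C$^+$, the process
\begin{equation}
\label{defM}
M_n=X_n\cdot\ell-\lambda F(0,n)
\end{equation}
is a submartingale with $M_0=0$. Time $0$ is fresh, so $\lambda\le K$, and the
increments of $M$ are bounded by $2K$.

Given $\beta\in(1/2,1)$, we say that a nonempty interval $[s,t)$ is \emph{good}
if
\begin{itemize}
\item[(a)] $|\RR(s,t)|>2(t-s)^\beta$, and
\item[(b)] $F(s,j)\le\frac12(t-s)^\beta$ for every $j\in[s,t)$ such that
$X_j=X_s$.
\end{itemize}
Otherwise the interval is \emph{bad}. The event that $[s,t)$ is bad belongs
to $\F_t$. The next estimate will be proved in Section~\ref{sbad}.

\begin{prop}
\label{pbad}
There are constants $\beta\in(1/2,1)$ and $C_1,\gamma_1>0$ such that, for all
$s\ge0$ and $m\ge1$,
\[
\IP\bigl[\,[s,s+m)\text{ is bad}\mid\F_s\bigr]\le p_m:=C_1e^{-m^{\gamma_1}}
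\qquad\text{a.s.}
\]
\end{prop}

We fix this value of $\beta$. The following statement holds for every
trajectory.

\begin{prop}
\label{pcount}
Let $1\le L\le t$, and suppose that $[s,t)$ is good for every
$s\in\{0,\ldots,t-L\}$. Then $F(s,t)>(t-s)^\beta$ for all these $s$. In
particular, $[t-L,t)$ contains a fresh time.
\end{prop}

\begin{proof}
We use induction on $s$. Let $0\le s\le t-L$, and assume that
$F(i,t)>(t-i)^\beta$ for all $0\le i<s$ (for $s=0$ nothing is assumed). Take
$x\in\RR(s,t)$, say $x=X_j$ with $j\in[s,t)$, and let $i=i(x)\le j$ be the time
of the first visit to $x$. We claim that
\begin{equation}
\label{rank}
F(i,t)\le2F(s,t).
\end{equation}
This is clear if $i\ge s$. If $i<s$, then property (b) of the interval $[i,t)$
and the induction hypothesis give
\[
F(i,t)-F(s,t)=F(i,s)\le F(i,j)\le\tfrac12(t-i)^\beta<\tfrac12F(i,t),
\]
and \eqref{rank} follows.

Now list the sites of $\RR(0,t)$ in the reverse order of their first visits. The
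position of $x$ in this list is exactly $F(i(x),t)$. By \eqref{rank}, all sites
of $\RR(s,t)$ are among the first $2F(s,t)$ entries. Hence, by property (a),
\[
2F(s,t)\ge|\RR(s,t)|>2(t-s)^\beta.\qedhere
\]
\end{proof}

\section{Proof of the main result}
\label{smain}

Let $L$ be the smallest positive integer such that $\sum_{m\ge L}p_m\le1/4$. Let
$B_n$ be the number of bad intervals of length at least $L$ contained in
$[0,n)$. We first bound $B_n$.

\begin{lmm}
\label{lfewbad}
There are constants $C_2,\gamma_2>0$ such that
$\IP[B_n>n/2]\le C_2e^{-n^{\gamma_2}}$ for all $n\ge1$.
\end{lmm}

\begin{proof}
The probability that $[0,n)$ contains a bad interval of length greater than
$n^{1/5}$ is at most $n\sum_{m>n^{1/5}}p_m$.

Divide the intervals $[s,s+m)\subset[0,n)$ with $L\le m\le n^{1/5}$ into
classes, according to $m$ and to the residue of $s$ modulo $m$. There are at
most $n^{2/5}$ classes, and each consists of at most $n$ consecutive disjoint
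intervals $I$. By Proposition~\ref{pbad}, the partial sums of
$p_m-\one_{\{I\text{ is bad}\}}$ along a class form a submartingale with
increments bounded by $1$. By \eqref{azuma}, the sum over the whole class is
less than $-\frac14n^{3/5}$ with probability at most $\exp(-n^{1/5}/32)$.

If none of these exceptional events occurs, then
\[
B_n\le n\sum_{m\ge L}p_m+n^{2/5}\cdot\tfrac14n^{3/5}\le\frac n2.
\]
Thus $\IP[B_n>n/2]\le n\sum_{m>n^{1/5}}p_m+n^{2/5}\exp(-n^{1/5}/32)$, which
implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $n\ge6L$ and suppose that $B_n\le n/2$. Then at least $n/2-L$ of the times
$t\in\{L,\ldots,n\}$ satisfy the hypothesis of Proposition~\ref{pcount}, and for
each of them $[t-L,t)$ contains a fresh time. A given fresh time lies in
$[t-L,t)$ for at most $L$ values of $t$. Therefore
\[
F(0,n)\ge\frac{n}{2L}-1\ge\frac{n}{3L}.
\]
Put $v=\lambda/(4L)$. By \eqref{defM},
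\[
\IP[X_n\cdot\ell<vn]\le\IP[B_n>n/2]+\IP\Bigl[M_n<-\frac{\lambda n}{12L}\Bigr].
\]
The first term is bounded by Lemma~\ref{lfewbad}, and the second decays
exponentially in $n$ by \eqref{azuma}. Enlarging $C$ to cover $n<6L$, we obtain
\eqref{slowdown}. The Borel--Cantelli lemma gives \eqref{ballistic}.
\end{proof}

\section{The range estimate and the probability of bad intervals}
\label{sbad}

\subsection{The range estimate}

Property (a) will come from the following bound, which is proved in
Section~\ref{srange}.

\begin{prop}
\label{prange}
There are constants $\theta\in(0,1/2)$ and $C_3>0$ with the following property.
For integers $s\ge0$ and $N\ge1$, the stopping time
$\tau=\inf\{n\ge s:|\RR(s,n)|=N\}$ satisfies
\[
\IE(\tau-s\mid\F_s)\le C_3N^{2-\theta}\qquad\text{a.s.}
\]
\end{prop}

\subsection{Proof of Proposition~\ref{pbad}}

Choose $\beta$ such that $1/2<\beta<1/(2-\theta)$. Given $m\ge1$, put
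$N=\lfloor2m^\beta\rfloor+1$ and $q=\lceil2C_3N^{2-\theta}\rceil$. By
Proposition~\ref{prange} and Markov's inequality,
\[
\IP\bigl[\,|\RR(k,k+q)|<N\mid\F_k\bigr]\le\tfrac12\qquad\text{for all }k\ge0.
\]
The interval $[s,s+m)$ contains $\lfloor m/q\rfloor$ consecutive blocks of
length $q$. If (a) fails, then fewer than $N$ sites are seen in each block.
Conditioning successively at the start of each block, we get
\begin{equation}
\label{faila}
\IP\bigl[\,|\RR(s,s+m)|\le2m^\beta\mid\F_s\bigr]\le2^{-\lfloor m/q\rfloor}
\le2\exp\bigl(-C_4m^{1-\beta(2-\theta)}\bigr)
\end{equation}
for some $C_4>0$.

If (b) fails, there is $j$ with $s<j<s+m$ such that $X_j=X_s$ and
$F(s,j)>\frac12m^\beta$. For this $j$, \eqref{defM} gives
$M_j-M_s=-\lambda F(s,j)<-\frac\lambda2m^\beta$. By \eqref{azuma} and a union
bound over $j$, the conditional probability of this event given $\F_s$ is at
most
\begin{equation}
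\label{failb}
m\exp\Bigl(-\frac{\lambda^2m^{2\beta-1}}{32K^2}\Bigr).
\end{equation}
Both $1-\beta(2-\theta)$ and $2\beta-1$ are positive. Adding \eqref{faila} and
\eqref{failb} proves the proposition, with any $\gamma_1>0$ smaller than these
two numbers.\qed

\section{On the time needed to visit many distinct sites}
\label{srange}

\subsection{Two preliminary estimates}

Fix $b\in(0,1)$ such that $(1-b)K^2\le hr^2/2$, and put $\theta=(1-b)/d<1/2$.
For a constant $A\ge1$, to be chosen in the next lemma, define
\[
\rho(x)=(A^2+\|x\|^2)^{1/2},\qquad f(x)=\rho(x)^b,\qquad x\in\R^d.
\]

\begin{lmm}
\label{llyap}
There are constants $A\ge1$ and $\kappa>0$ such that, a.s.\ for all $x\in\Z^d$
and $n\ge0$,
\begin{equation}
\label{lip}
|f(x+\Delta_n)-f(x)|\le2K\rho(x)^{b-1},
\end{equation}
and
\begin{equation}
\label{subharm}
\IE\bigl(f(x+\Delta_n)-f(x)\mid\F_n\bigr)\ge\kappa\one_{\{x=0\}}
\qquad\text{if $n$ is not fresh.}
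\end{equation}
\end{lmm}

\begin{proof}
Let $A\ge\max(1,2K)$ and $\|z\|\le K$. The function $\rho$ is $1$-Lipschitz and
at least $A$, so it is at least $\rho(x)/2$ on the segment from $x$ to $x+z$.
Since $\|\nabla f\|\le\rho^{b-1}$, this proves \eqref{lip}.

Note that $f(x)=g(x,A)$, where $g(w)=\|w\|^b$ is smooth and homogeneous of
degree $b$ on $\R^{d+1}\setminus\{0\}$. Hence the third derivatives of $f$ are
$O(\rho^{b-3})$, uniformly in $A$. Taylor's formula and $\rho\ge A$ give
\begin{equation}
\label{taylor}
f(x+z)-f(x)\ge\frac b2\rho(x)^{b-2}
\Bigl(2x\cdot z+\|z\|^2-(2-b)\frac{(x\cdot z)^2}{\rho(x)^2}-\frac{C_5}{A}\Bigr),
\end{equation}
with $C_5$ independent of $A$. We fix $A$ so large that $C_5/A\le hr^2/4$.

Since $d\ge2$, there is a unit vector $u$ orthogonal to $x$. Then
$(x\cdot z)^2/\rho(x)^2+(u\cdot z)^2\le\|z\|^2\le K^2$, so
\[
\|z\|^2-(2-b)\frac{(x\cdot z)^2}{\rho(x)^2}
\ge(u\cdot z)^2-(1-b)K^2\ge(u\cdot z)^2-\frac{hr^2}{2}.
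\]
If $n$ is not fresh, then $\IE(x\cdot\Delta_n\mid\F_n)=0$ by Condition~C$^+$,
and $\IE((u\cdot\Delta_n)^2\mid\F_n)\ge hr^2$ by \eqref{ellipt}. Putting
$z=\Delta_n$ in \eqref{taylor}, we see that the left side of \eqref{subharm} is
at least $\frac18bhr^2\rho(x)^{b-2}$. This proves \eqref{subharm} with
$\kappa=\frac18bhr^2A^{b-2}$.
\end{proof}

\begin{lmm}
\label{lpacking}
If $U\subset\Z^d$ and $|U|\le N$, then
$\sum_{x\in U}\rho(x)^{b-1}\le6N^{1-\theta}$.
\end{lmm}

\begin{proof}
List the points of $U$ as $x_1,x_2,\ldots$ in nondecreasing order of $\rho$. The
first $k$ of them lie in the cube $[-\rho(x_k),\rho(x_k)]^d$, so
$k\le(3\rho(x_k))^d$ and $\rho(x_k)^{b-1}\le3k^{-\theta}$. Finally,
$\sum_{k\le N}k^{-\theta}\le N^{1-\theta}/(1-\theta)\le2N^{1-\theta}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prange}}

For $n\ge s$, define
\[
\Phi_n=\sum_{y\in\RR(s,n)}f(X_n-y),
\]
so that $\Phi_s=0$. If $s\le n\le\tau$, the set $\{X_s,\ldots,X_n\}$ has at most
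$N+1$ points and is connected by jumps of length at most $K$. Its diameter is
therefore at most $KN$, and
\begin{equation}
\label{phiupper}
\Phi_n\le N(A+KN)^b\le(A+K)N^{1+b}.
\end{equation}

Since $f>0$ and $\RR(s,n)\subset\RR(s,n+1)$, we have
\[
\Phi_{n+1}-\Phi_n\ge
\sum_{y\in\RR(s,n)}\bigl(f(X_n-y+\Delta_n)-f(X_n-y)\bigr).
\]
The pair $(X_n,\RR(s,n))$ is $\F_n$-measurable and takes finitely many values,
so Lemma~\ref{llyap} applies to each term. For $s\le n<\tau$ there are two
cases.
\begin{itemize}
\item If $X_n\in\RR(s,n)$, then $n$ is not fresh and the sum contains the term
$y=X_n$. By \eqref{subharm}, $\IE(\Phi_{n+1}-\Phi_n\mid\F_n)\ge\kappa$.
\item If $X_n\notin\RR(s,n)$, then \eqref{lip} and Lemma~\ref{lpacking} give
$\Phi_{n+1}-\Phi_n\ge-12KN^{1-\theta}$.
\end{itemize}
In the second case a site is added to $\RR(s,n)$, so this case occurs at most
$N$ times before $\tau$. Fix $k\ge s$ and sum the conditional increments over
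$s\le n<\tau\wedge k$. This gives
\[
\IE(\Phi_{\tau\wedge k}\mid\F_s)\ge
\kappa\,\IE(\tau\wedge k-s\mid\F_s)-N(\kappa+12KN^{1-\theta}).
\]
We compare this with \eqref{phiupper}. Since $1+b=2-d\theta\le2-\theta$, we get
\[
\kappa\,\IE(\tau\wedge k-s\mid\F_s)\le(A+13K+\kappa)N^{2-\theta}.
\]
Letting $k\to\infty$ proves Proposition~\ref{prange}, and completes the proof of
Theorem~\ref{tmain}.\qed

\begin{rmk}
At fresh times, this section uses only Condition~B. Hence
Proposition~\ref{prange} and \eqref{faila} hold whatever the drift at first
visits may be, with constants depending only on $d,K,h,r$. For large times, this
recovers the range estimate of \cite[Proposition~4.1]{MPRV} for every initial
cookie configuration, and removes its assumption that $X_n\cdot\ell$ is a
submartingale. That estimate is also the input to the limit theorems in an
i.i.d.\ environment in \cite[Theorem~1.2]{MPRV}. Their derivation from it uses
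regeneration times, and we do not revisit it here.
\end{rmk}

\end{document}
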